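# What T2K and NOνA can guarantee about the mass hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find analytically how well long-baseline appearance experiments can identify the mass hierarchy when $\delta_{CP}$, $\theta_{23}$ and $\theta_{13}$ take their least favourable values. With the standard expansion of $P_{\mu e}$ and Gaussian errors, we bound this sensitivity from both sides for any baselines, spectra and exposures. For the total rates of two experiments with equal $\nu$ and $\bar\nu$ errors, we obtain the exact value and an optimal test. For T2K and NOνA at their peak energies, the necessary and the sufficient event numbers then differ by 16%, at every confidence level. The two $L/E$ values need not match. At energies above the first maximum, any ratio of column densities above 1.37 removes the degeneracy, and the threshold is sharp. For T2K and NOνA we also prove the absence of degeneracy with exact three-flavour probabilities. Finally, with equal errors, locating $\delta_{CP}$ within $90^\circ$ is shown to be at least as hard as finding the hierarchy.

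## I. Introduction

Most oscillation parameters are now known at the percent level, but the hierarchy is not settled.

- A current global fit gives $\Delta_{21}=7.45\times10^{-5}$ eV², $\sin^2\theta_{12}=0.304$ and $\sin^2\theta_{13}=0.0224$, with $0.44<\sin^2\theta_{23}<0.59$ at $3\sigma$ [2].
- That fit prefers normal hierarchy (NH) to inverted hierarchy (IH) by $\Delta\chi^2=2.1$ without atmospheric data, and by up to 14.2 with them. The joint T2K–NOνA analysis has no strong preference [3].
- Part of the evidence comes from comparing mass splittings between channels [4], which is sensitive to energy reconstruction [5].

The matter effect in $\nu_\mu\to\nu_e$ offers an independent test. It is limited by the degeneracy between the hierarchy and $\delta\equiv\delta_{CP}$ [6], about which the following is known.

- Prakash, Raut and Uma Sankar [1] simulated near-maximal $\theta_{23}$ and $\sin^22\theta_{13}=0.1$. They found that 1.5 times the planned NOνA exposure and twice that of T2K essentially reach $\chi^2=2.71$ for all $\delta$. They also concluded that measuring $\delta$ requires the hierarchy, and that a 130 km experiment (C2F) adds little. Other configurations are simulated in Refs. [7].
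- Analytic work locates the degenerate solutions of monochromatic experiments [8,9]. Mena and Parke [8] showed that the false solutions of T2K and NOνA differ.
- Two neutrino runs at equal $L/E$ avoid the degeneracy. That method deteriorates when the longer baseline has the smaller $L/E$ [10], as NOνA does.

In this paper we find the sensitivity itself, minimised over both true and test parameters, together with a test that achieves it. To our knowledge, this minimum has previously been obtained only numerically, one configuration at a time.

We use the effective splitting [4]

$$\Delta m^2_{ee}=\Delta_{31}-\sin^2\theta_{12}\,\Delta_{21},\tag{1}$$

for which short-baseline reactors measure the same magnitude in both hierarchies.

## II. Calculation details

No simulation is used. We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, and $\eta=+1$ for NH, $-1$ for IH. We define

$$\Delta=\frac{|\Delta m^2_{ee}|L}{4E},\qquad m=\frac{G_FN_eL}{\sqrt2},\qquad \alpha=\frac{\Delta_{21}}{|\Delta m^2_{ee}|}.$$

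The density is constant along each baseline. For numerical values we take $|\Delta m^2_{ee}|=2.5\times10^{-3}$ eV², $\alpha=0.03$, and $\theta_{12},\theta_{13}$ as above.

**Table I.** The experiments at their peak energies. The last three rows follow from Eq. (8) with the listed $\Delta$ and $m$.

| | NOνA | T2K | C2F |
|---|---|---|---|
| $L$ (km) | 810 | 295 | 130 |
| Density (g/cm³) | 2.84 | 2.6 | 2.6 |
| $E$ (GeV) | 2.0 | 0.6 | 0.35 |
| $\Delta$ | 1.28 | 1.56 | 1.18 |
| $m$ | 0.222 | 0.074 | 0.033 |
| $\ell$ | 0.0839 | 0.0299 | 0.0122 |
| $\beta$ | 0.0321 | 0.0005 | 0.0059 |
| $S^2/\sin^4\Delta$ | 25.5 | 38.8 | 22.3 |

A *sample* is a whole experiment or one of its energy bins. After background subtraction and division by exposure, sample $i$ measures

$$N_i=\int k_i(E)\,P\,dE,\qquad \bar N_i=\int k_i(E)\,\bar P\,dE,\tag{2}$$

where $P=P_{\mu e}$ and $\bar P=P_{\bar\mu\bar e}$. The response $k_i\ge0$ is arbitrary, but is assumed to have the same shape in the two modes.

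The unknown parameters enter through

$$x=s_{23}\sin2\theta_{13},\quad y=\alpha c_{13}c_{23}\sin2\theta_{12},\quad r=\frac yx,\quad (u,v)=r(\cos\delta,\sin\delta).\tag{3}$$

Lower limits on $\theta_{13}$ and $\theta_{23}$ give $x\ge x_0$ and $r\le r_0$, with equality at the same corner. We allow any parameter set that obeys these inequalities and contains this corner for all $\delta$. Numerically $r=0.092\cot\theta_{23}$. We use $r_0=0.11$ and $x_0\simeq0.19$, which covers $\sin^2\theta_{23}\ge0.413$.

The measured rates are taken to be Gaussian with a fixed covariance $C$, which may include systematic errors. If two hypotheses differ by the vector of rates $\delta N$, then

$$\chi^2=\delta N^{T}C^{-1}\delta N.\tag{4}$$

Let $\Gamma$ be the covariance of the differences $D_i=N_i-\bar N_i$. Let $\Gamma'$ be their covariance conditional on the sums $N_i+\bar N_i$. For uncorrelated errors $\sigma_i,\bar\sigma_i$,

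$$\Gamma_{ii}=\sigma_i^2+\bar\sigma_i^2,\qquad \Gamma'_{ii}=4/(\sigma_i^{-2}+\bar\sigma_i^{-2}).$$

We call the runs *balanced* if $\Gamma=\Gamma'$, which here means $\sigma_i=\bar\sigma_i$. A mode that is not run has infinite error.

We study two figures of merit.

- **Worst-case sensitivity $\chi^2_w$:** the minimum of Eq. (4) over all allowed NH points and all allowed IH points.
- **Worst-case error $p_w$:** the smallest $p$ for which some decision rule picks the wrong hierarchy with probability at most $p$ at every allowed point.

## III. Hierarchy determination with $P_{\mu e}$

We begin with the standard expansion [11], also quoted in Ref. [1]. Put $\mathrm{sinc}\,z=\sin z/z$, $f_\pm=\Delta\,\mathrm{sinc}(\Delta\mp m)$ and $f_0=\Delta\,\mathrm{sinc}\,m$. For NH,

$$\begin{aligned}P&=x^2f_+^2+y^2f_0^2+2xyf_+f_0\cos(\Delta+\delta),\\ \bar P&=x^2f_-^2+y^2f_0^2+2xyf_-f_0\cos(\Delta-\delta).\end{aligned}\tag{5}$$

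The IH probabilities follow from the known relation [10]

$$P^{IH}(\delta+\pi)=\bar P^{NH}(\delta),\qquad \bar P^{IH}(\delta+\pi)=P^{NH}(\delta).\tag{6}$$

We call (NH, $\delta$) and (IH, $\delta+\pi$), at the same $x$ and $y$, a *mirror pair*. Subtracting the two probabilities gives

$$P-\bar P=x^2S\,(\eta\ell+\beta u-v),\tag{7}$$

$$S=2f_0(f_++f_-)\sin\Delta,\qquad \ell=\frac{f_+-f_-}{2f_0\sin\Delta},\qquad \beta=\frac{f_+-f_-}{f_++f_-}\cot\Delta.\tag{8}$$

Each $D_i$ has the same form. Its coefficient is $S_i=\int k_iS\,dE$, assumed positive, and $\ell_i,\beta_i$ are averages with weight $k_iS$.

Let $d_i(u,v)=x_0^2S_i(\ell_i+\beta_iu-v)$, and define

$$F=\min_{u^2+v^2\le r_0^2}4\,d^T\Gamma^{-1}d,\qquad F'=\min_{u^2+v^2=r_0^2}4\,d^T\Gamma'^{-1}d.\tag{9}$$

**Main result.** *For any number of samples, with $\Phi$ the normal distribution function,*

$$F\le\chi^2_w\le F',\qquad \Phi(-\tfrac12\sqrt{F'})\le p_w\le\Phi(-\tfrac12\sqrt F).\tag{10}$$

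*For balanced runs with one sample, or with two samples and $F>0$, all four inequalities are equalities.*

We first prove the bounds containing $F$, which are trivial if $F=0$. Let $d_*$ be the minimising vector and put $\lambda=\Gamma^{-1}d_*$. The image of the disk under $d$ is convex. Minimality therefore gives $\lambda\cdot d\ge\lambda\cdot d_*=F/4$ throughout the disk.

By Eq. (7), $D=(x/x_0)^2d(u,v)$ for NH and $D=-(x/x_0)^2d(-u,-v)$ for IH. Hence, at every allowed point,

$$\eta\,\lambda\cdot D\ge\frac{x^2}{x_0^2}\frac F4\ge\frac F4.\tag{11}$$

The measured $\lambda\cdot D$ has variance $\lambda^T\Gamma\lambda=F/4$. So its sign gives the hierarchy with error at most $\Phi(-\sqrt F/2)$. For any NH–IH pair, the Cauchy–Schwarz inequality gives $\chi^2\ge(F/2)^2/(F/4)=F$.

For the bounds containing $F'$, take a mirror pair at $x=x_0$, $r=r_0$. Its two members have equal sums and opposite differences, so $\chi^2=4d^T\Gamma'^{-1}d$. Choose $\delta$ to make this equal to $F'$. By the Neyman–Pearson lemma, no rule separates these two Gaussians with both errors below $\Phi(-\sqrt{F'}/2)$.

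For balanced runs, $F=F'$ whenever the minimum over the disk is attained on the circle. Suppose a minimiser is interior, and let $M$ be the matrix of coefficients of $(u,v)$ in $d$. If $M$ has rank one, $d$ is constant along a line that reaches the circle. If $M$ is an invertible $2\times2$ matrix, stationarity, $M^T\Gamma^{-1}d_*=0$, forces $F=0$. This completes the proof.

Building a linear test from the closest points of two convex sets is a standard method [12]. The physical parameter sets here are not convex. The mirror pair shows that, in the cases of equality, nothing is lost by filling them in. That pair has a common $\theta_{13}$ and $\theta_{23}$, so even exact knowledge of these angles would not help to separate it.

A guarantee also holds for Poisson counts $c_i,\bar c_i$, with exposure $a_i$ and equal backgrounds in the two modes. Take $a_i^2\Gamma_{ii}$ to be the largest mean of $c_i+\bar c_i$ over the disk at $x=x_0$. Put $t_i=\lambda_i/a_i$ and $T=\sum_i(c_i-\bar c_i)\,\mathrm{arcsinh}\,t_i$. Then

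$$\ln\langle e^{-\eta T}\rangle=-\eta\lambda\cdot D+\sum_i\Big(\sqrt{1+t_i^2}-1\Big)\langle c_i+\bar c_i\rangle\le\frac{x^2}{x_0^2}\Big(-\frac F4+\frac F8\Big).$$

By Markov's inequality, the sign of $T$ is wrong with probability at most $e^{-F/8}$, however small the counts.

We now evaluate Eq. (9) for uncorrelated errors. Define weights $w_i=4x_0^4S_i^2/\Gamma_{ii}$ with sum $W$. Let $\langle\cdot\rangle$ denote the weighted mean, and let $s_\ell,s_\beta$ be the weighted standard deviations. Primes denote the same quantities built from $\Gamma'$. Then

$$4d^T\Gamma^{-1}d=W\left[\mathrm{Var}(\ell+u\beta)+(\langle\ell\rangle+u\langle\beta\rangle-v)^2\right].\tag{12}$$

The first term in brackets is at least $(s_\ell-r_0s_\beta)_+^2$, where $z_+=\max(z,0)$. If $|\langle\ell\rangle|\le r_0$, the second term vanishes at a point of the circle with $u\le0$ and at one with $u\ge0$. At one of them, $u\,\mathrm{Cov}(\ell,\beta)\le0$. Applying this last step with primed weights, we obtain, for $|\langle\ell\rangle'|\le r_0$,

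$$\boxed{\,W\,(s_\ell-r_0s_\beta)_+^2\ \le\ \chi^2_w\ \le\ W'\,(s_\ell'^2+r_0^2s_\beta'^2)\,}\tag{13}$$

Apart from the $\beta$ terms, *the worst-case sensitivity is the total weight times the variance of $\ell$ among the samples*.

For longer baselines $\langle\ell\rangle$ can exceed $r_0$. Setting $\beta=0$ in Eq. (12) gives the minimum $W[s_\ell^2+(\langle\ell\rangle-r_0)^2]$, on both disk and circle. By the triangle inequality, restoring $\beta$ changes its square root by at most $r_0\sqrt{W\langle\beta^2\rangle}$.

### A. Hierarchy-$\delta_{CP}$ degeneracy for NOνA

Each sample defines a line $v=\ell_i+\beta_iu$ on which its NH asymmetry vanishes. Let $r_*$ be the smallest radius at which all the lines meet, with $r_*=\infty$ if they do not meet.

If $r_0<r_*$, then $F>0$ and there is no degeneracy anywhere in the allowed set. At $r=r_*$, a mirror pair has identical rates in every sample. Thus $r_*$ is the exact threshold for degeneracy, for any number of experiments that run both modes.

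For one sample, $r_*=|\ell|/\sqrt{1+\beta^2}$, which is the critical value of Ref. [8]. NOνA has $r_*=0.084<r_0$, so its total rates are degenerate.

To see what the spectrum adds, insert the partial fraction series of the cotangent into Eq. (8):

$$\ell(\Delta,m)=m\,\frac{m\cot m-\Delta\cot\Delta}{\Delta^2-m^2}=\sum_{k\ge1}\frac{2m\,k^2\pi^2}{(k^2\pi^2-\Delta^2)(k^2\pi^2-m^2)}.\tag{14}$$

So $\ell$ increases with $\Delta$ for $\Delta,m<\pi$. Also,

$$\frac\beta\ell=\frac{\cos\Delta\int_0^1\cos mt\,dt}{\int_0^1\cos\Delta t\,\cos mt\,dt},$$

which shows that $0\le\beta\le\ell$ for $\Delta,m\le\pi/2$.

For NOνA with $1\le\Delta\le\pi/2$ (about 1.6–2.6 GeV), $\ell$ stays between 0.0797 and 0.0903. A standard deviation is at most half the range. Equation (13) then gives $\chi^2_w\le5.3\times10^{-5}\,W'$, for any binning and resolution. The weak energy dependence of this degeneracy was noted, to first order in $m$, in Ref. [13].

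### B. Resolving the degeneracy with T2K

Two lines meet at the radius

$$r_*=\frac{\sqrt{(\ell_2-\ell_1)^2+(\ell_1\beta_2-\ell_2\beta_1)^2}}{|\beta_2-\beta_1|}.\tag{15}$$

For T2K and NOνA at their peaks, $r_*=1.7$, far above $r_0$. With equal weights, Eq. (13) gives $\chi^2_w\ge6.3\times10^{-4}\,W$. This is about twelve times the ceiling just found for NOνA alone.

Much closer baselines would also do. *Let two experiments with $m_1<m_2\le\pi/2$ have arbitrary spectra in $0<\Delta\le\pi/2$. They have no degeneracy if*

$$R\equiv\frac{m_2}{m_1}>\frac{12}{\pi^2(1-r_0)}\simeq1.37,\tag{16}$$

*and no smaller constant has this property.*

To prove this, expand Eq. (14) in odd powers of $m$. All coefficients are positive. Between $\Delta=0$ and $\pi/2$, the first grows from $1/3$ to $4/\pi^2$, and each of the others grows by a factor of at most $4/3<R^2$. Comparing term by term,

$$\ell_2\ge\ell(0,m_2)\ge\frac{\pi^2R}{12}\,\ell(\tfrac\pi2,m_1)>\frac{\ell_1}{1-r_0}.$$

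Since $0\le\beta_i\le\ell_i$, the second line lies strictly above the first for $|u|\le r_0$.

Conversely, let $R>1$ be below the threshold. Choose $r'<r_0$ with $R(1-r')<12/\pi^2$, and take $\Delta_1=\pi/2$ and $m_1$ small. At $u=-r'$, the second line lies below the first for small $\Delta_2$ and above it for $\Delta_2=\pi/2$. For some $\Delta_2$ they therefore cross there. The crossing has $v=O(m_1)$, so it lies inside the disk.

We turn to exposures, treating each experiment as one sample at its peak energy. For each mode, define the effective event number $n_\nu=(x_0^2\sin^2\Delta)^2/\sigma^2$. With statistical errors only, this is about signal²/(signal + background). Put

$$n=\frac{4n_\nu n_{\bar\nu}}{n_\nu+n_{\bar\nu}},\qquad n'=n_\nu+n_{\bar\nu}.$$

Then $w=nS^2/\sin^4\Delta$, and likewise for $w'$. For two samples, $Ws_\ell^2=(\ell_2-\ell_1)^2/(w_1^{-1}+w_2^{-1})$, and similarly for $\beta$. With $T$ for T2K and $N$ for NOνA, Eq. (13) and Table I give

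$$\boxed{\ \frac{8.8}{n'_T}+\frac{13.3}{n'_N}\ \le\ \frac1{\chi^2_w}\ \le\ \frac{10.2}{n_T}+\frac{15.4}{n_N}\ }\tag{17}$$

This covers all $\delta$, both octants and both hierarchies. For balanced runs $n=n'$. For a 3:1 ratio of effective events, $n=\frac34n'$. If T2K runs only neutrinos, as in Ref. [1], only the left inequality is informative. We draw four consequences for balanced runs.

- With $n_T=n_N$, reaching $\chi^2_w=2.71$ takes between 60 and 70 effective events in each experiment. Even the best test then has $p_w=21\%$. Reaching $p_w=10\%$ needs $\chi_w^2=6.57$, or between 145 and 169 events each. The relation $p=\Phi(-\sqrt{\chi^2}/2)$ is familiar for two simple hypotheses [14]. Equation (10) shows that it remains exact when $\delta$ is unknown.
- For $w_T=w_N$, the minimum of Eq. (12) lies at $u<0$ and $v\simeq0.055$. The hardest pair is therefore (NH, $\delta\simeq150^\circ$) against (IH, $\delta\simeq-30^\circ$), rather than $\pm90^\circ$.
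- If an effective event costs $\kappa_T$ at T2K and $\kappa_N$ at NOνA, both bounds are optimised at fixed cost by $n_T/n_N\simeq0.81\sqrt{\kappa_N/\kappa_T}$.
- Adding weight at any baseline $j$ raises the leading term $Ws_\ell^2$ at the rate $(\ell_j-\langle\ell\rangle)^2$. At $w_T=w_N$, one effective C2F event is thus worth 1.6 T2K events. C2F is the better addition only if it yields more than about 0.6 times as many events for the same cost. This turns the comparison made in Ref. [1] into a criterion.

### C. Exact three-flavour probabilities

We now drop Eq. (5). We fix $\alpha$, $\theta_{12}$ and $\theta_{13}$ at the values of Sec. II, and let $r\le0.11$ and $\Delta\le2.2$. In this subsection we replace Eq. (8) by the first-order coefficients (compare Ref. [15])

$$S=4\Delta\sin^2\Delta,\quad \ell=mg\cos2\theta_{13},\quad \beta=mg\,\Delta\cot\Delta,\quad g=\frac{1-\Delta\cot\Delta}{\Delta^2}.$$

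*The exact probabilities satisfy Eq. (7) to within $x^2S\epsilon$, and Eq. (6) to within $x^2S\epsilon'$, where*

$$S\epsilon=\Delta^2\,(0.003+0.028\,m\Delta+0.19\,m^2+0.42\,m^3),\qquad S\epsilon'=0.0085\,\Delta^3.\tag{18}$$

To derive this, rotate $\theta_{23}$ and $\delta$ into the initial state. In an orthonormal basis $e_1=\nu_e,e_2,e_3$,

$$P(m,\delta)=\big|e_1^Te^{-i(K+2me_1e_1^T)}\mu\big|^2,\qquad \mu=c_{23}e_2+s_{23}e^{-i\delta}e_3,$$

$$K=2\eta\Delta\,pp^T+b\,(qe_2^T+e_2q^T)+2\tau\,e_2e_2^T.$$

Here $p=s_{13}e_1+c_{13}e_3$, $q=c_{13}e_1-s_{13}e_3$, $b=\alpha\Delta\sin2\theta_{12}$ and $\tau=\alpha\Delta\cos2\theta_{12}$. Also $\bar P=P(-m,-\delta)$.

Write $P=A(m)+B(m)\sin\delta$, with $A$ even in $\delta$. Taylor's theorem gives

$$\big|P-\bar P-2mA'(0)-2B(0)\sin\delta\big|\le m^2\sup|B''|+\tfrac13m^3\sup|A'''|.\tag{19}$$

*Remainder.* Expand the amplitude in the coupling between $e_1$ and the $(e_2,e_3)$ plane, whose norm is $z\le0.298\Delta$. Only odd orders $j$ occur. Each is an integral over a simplex of transition times, of volume $1/j!$.

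The integrand is bounded by $z^j$ for initial state $e_3$. For initial state $e_2$ it is bounded by $z^{j-1}bc_{13}(1+2s_{13}^2\Delta)$, because the $e_2$–$e_3$ coupling has size $bs_{13}$. Summing over $j$, the two parts of the amplitude have absolute integrals at most $X=1.08\,x\Delta$ and $Y=0.13\,x\Delta$.

Apart from a common phase, $m$ enters only through $e^{-im\omega}$, where $(1+\omega)/2$ is the fraction of the path spent in $e_1$. On the uniform simplex, this fraction has a beta distribution with both parameters $(j+1)/2$. So $\omega$ is symmetric, with second moment at most $1/3$ and fourth moment at most $1/5$.

For the difference of two independent copies, these moments are at most $2/3$ and $16/15$. The absolute third moment is then below 0.85, by Cauchy–Schwarz. Hence $|B''|\le\frac43XY$ and $|A'''|\le0.85(X+Y)^2$. These give the $m^2$ and $m^3$ terms of Eq. (18).

*Vacuum term.* The exact vacuum asymmetry has

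$$2B(0)=-4xy\Delta\,\mathrm{sinc}(\alpha\Delta)\left[\sin^2(\eta\Delta-\tau/2)-\sin^2(\alpha\Delta/2)\right].$$

This differs from $-xyS$ by at most $4xy\Delta(\tau/2+5\alpha^2\Delta^2/12)\le0.003\,x^2\Delta^2$.

*First-order term.* Let $\phi(t)=e_1^Te^{-iKt}\mu$ and $G(t)=e_1^Te^{-iKt}e_1$. First-order perturbation theory shows that $2mA'(0)$ is the $\delta$-even part of $8mI$, where

$$I=\mathrm{Im}\int_0^1\phi(1)^*\,G(1-t)\,\phi(t)\,dt.$$

The $(q,e_2)$ block of $K$ gives $q^Te^{-iKt}e_2=-ibt\,e^{-i\tau t}\mathrm{sinc}(\alpha\Delta t)$ and $|q^Te^{-iKt}q-1|\le b^2t^2/2$. Define

$$\tilde\phi=-i\left[xe^{-i(\delta+\eta\Delta t)}\sin(\eta\Delta t)+y\Delta t\right],\qquad \tilde G=c_{13}^2+s_{13}^2e^{-2i\eta\Delta t}.$$

Then $|G-\tilde G|\le b^2t^2/2$, $|\tilde\phi|\le1.11\,x\Delta t$, and

$$|\phi-\tilde\phi|\le t^2\left[xb^2/4+y\Delta(\tau+\alpha^2\Delta^2/6)\right]\le0.0016\,x\Delta^2t^2.$$

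Replacing the three factors in $I$ one at a time changes it by at most $0.0016\,x^2\Delta^3$. Setting $\tilde G=1$ in the $xy$ and $y^2$ terms costs at most a further $s_{13}^2(2xy+y^2)\Delta^3/3\le0.0018\,x^2\Delta^3$. The remaining integrals are elementary, and their even part is

$$\tfrac12(\mathrm{sinc}\,\Delta-\cos\Delta)\left[\eta x^2\cos2\theta_{13}\sin\Delta+xy\Delta\cos\Delta\cos\delta\right].$$

Multiplied by $8m$, this is $x^2S(\eta\ell+\beta u)$. The two errors give the $m\Delta$ term of Eq. (18).

*Mirror relation.* With $Z=\mathrm{diag}(1,-1,1)$, we have $K(-\eta,-\tau)=-ZK(\eta,\tau)Z$ and $Z\mu(\delta+\pi)=-\mu(\delta)$. Complex conjugation then shows that Eq. (6) is exact if $\tau$ is also reversed. This is the symmetry discussed in Ref. [16].

The state $e_2$ couples to the others with strength $b$. By Duhamel's formula, reversing $\tau$ changes the amplitude by at most $4\tau\int_0^1b(1-t)\,dt=2\tau b\le0.0035\,x\Delta^2$. Multiplying by $2(X+Y)$ gives $\epsilon'$. This proves Eq. (18).

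Now repeat the proof of Eq. (10), using Cauchy–Schwarz for the error in Eq. (11) and the triangle inequality for the mirror pair. With $\epsilon_i,\epsilon_i'$ the $k_iS$-weighted averages, the exact theory with uncorrelated errors obeys

$$\sqrt F-\Big(\sum_iw_i\epsilon_i^2\Big)^{1/2}\le\sqrt{\chi^2_w}\le\sqrt{F'}+\Big(\sum_iw'_i(\epsilon_i+\epsilon_i')^2\Big)^{1/2}.\tag{20}$$

For T2K and NOνA there is a simpler statement. Put $U_i=D_i/S_i$. *For arbitrary spectra within $0.75\le\Delta\le2.2$, every $\delta$ and every $\sin^2\theta_{23}\ge0.413$,*

$$\eta\,(U_N-U_T)\ge0.003\,x^2>0.\tag{21}$$

This window is about 0.43–1.24 GeV at T2K and 1.17–3.42 GeV at NOνA.

The term $-xy\sin\delta$ is common to all energies and cancels in the difference. What remains of $\eta U/x^2$ lies between the two values

$$mg\,(\cos2\theta_{13}\pm0.11|\Delta\cot\Delta|)\pm\epsilon.$$

Since $g$ increases, $\Delta\cot\Delta$ decreases and $\Delta/\sin^2\Delta$ is convex, each factor is bounded by its values at the ends of an interval. For T2K, $g\le0.538$, $|\Delta\cot\Delta|\le1.602$ and $\epsilon\le0.0074$, so the upper value is at most 0.0525. For NOνA the lower value is at least 0.0558, as Table II shows. This proves Eq. (21).

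**Table II.** Bounds for NOνA.

| Range of $\Delta$ | $g\ge$ | $\lvert\Delta\cot\Delta\rvert\le$ | $\epsilon\le$ | Lower value $\ge$ |
|---|---|---|---|---|
| $[0.75,\pi/2]$ | 0.3465 | 0.806 | 0.0108 | 0.0558 |
| $[\pi/2,2]$ | 0.405 | 0.916 | 0.0178 | 0.0590 |
| $[2,2.2]$ | 0.478 | 1.602 | 0.0258 | 0.0568 |

The margin in Eq. (21) is small because it allows the two spectra to sit at opposite ends of the window. At the peak energies, $\ell_N-\ell_T=0.0513$, $r_0(\beta_N-\beta_T)=0.0035$ and $\epsilon_N+\epsilon_T=0.0116$. The margin is then $0.036\,x^2$, and Cauchy–Schwarz gives

$$\frac1{\chi^2_w}\le\frac{20}{n_T}+\frac{30}{n_N}.$$

So twice the sufficient exposure in Eq. (17) is enough with no expansion at all. Moreover, $|U_T|\le0.142\,x^2$ at the peak, so the sign survives a 25% error in the overall normalisation of T2K relative to NOνA.

## IV. Measuring $\delta_{CP}$ with $P_{\mu e}$

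### A. $\delta_{CP}$ measurement with T2K alone

We return to Eq. (5) and consider one sample, with $x$ and $y$ known and $0<\ell<r$. Its line crosses the circle of radius $r$. Hence two points whose phases differ by $180^\circ$ give identical rates at any exposure, and $\delta$ cannot be located in the worst case.

The quantity $\sin\delta$ fares better. By Eq. (7),

$$-\frac{D}{xyS}=\sin\delta-\eta\frac\ell r-\beta\cos\delta.\tag{22}$$

This estimates $\sin\delta$ with bias at most $\ell/r+|\beta|$ in either hierarchy. No estimator does much better. At the crossing with $\beta u\ge0$, the two indistinguishable points have $\sin\delta\ge\ell/r$ and $\sin\delta\le-\ell/r$.

The irreducible worst-case error on $\sin\delta$ therefore lies between $\ell/r$ and $\ell/r+|\beta|$. At maximal $\theta_{23}$ it is about 0.32 for T2K and 0.13 for C2F. The underlying shift $2\ell/r$ is that of Ref. [8].

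### B. $\delta_{CP}$ measurement with T2K and NOνA

Two baselines can cancel the matter term, an idea that goes back to Refs. [15]. With $U_i=D_i/S_i$ and Table I, Eq. (7) gives

$$\frac{\ell_TU_N-\ell_NU_T}{\ell_N-\ell_T}=xy\,(\sin\delta+0.017\cos\delta).\tag{23}$$

This holds in both hierarchies, so the combination can be measured without choosing one.

For $\delta$ itself, we can prove a general form of the conclusion that Ref. [1] drew from examples. *Consider any configuration with $F=F'$, such as the total rates of balanced T2K and NOνA runs. Suppose some estimator lands less than $90^\circ$ from the true $\delta$ with probability at least $1-p$ at every allowed point. Then the same data give the hierarchy with error at most $p$ at every allowed point.*

Apply the estimator to the mirror pair that attains $F'$. The open half-circles centred on $\delta$ and $\delta+\pi$ are disjoint. The estimator therefore separates the pair with both errors at most $p$, which forces $p\ge\Phi(-\sqrt{F'}/2)$. By Eq. (10) this equals $p_w$, which proves the statement.

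The inequality $p\ge\Phi(-\sqrt{F'}/2)$ does not need balanced runs. So the necessary exposures in Eq. (17) are also necessary for a guaranteed $90^\circ$ measurement of $\delta$, whatever the run plan.

## V. Summary

We reduced the worst-case hierarchy sensitivity of any set of appearance experiments to the minimisation of a quadratic in two variables. The resulting bounds coincide for two balanced experiments, and the sign of one linear combination of $\nu$–$\bar\nu$ differences is then an optimal test. The sensitivity is governed by the variance of the matter parameter $\ell$.

This extends the simulated benchmark of Ref. [1] to necessary and sufficient exposures at every confidence level and in both octants. It also gives the exact degeneracy threshold for any number of experiments, a sharp condition on two baselines with unmatched $L/E$, and a proof that locating $\delta$ is at least as hard as finding the hierarchy. Explicit error bounds carry the sensitivity bounds over to exact three-flavour oscillations.

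These results concern the appearance channel alone and are not new evidence for either hierarchy. They assume known densities, solar parameters and $|\Delta m^2_{ee}|$, and a common response shape for $\nu$ and $\bar\nu$. The coefficients in Eq. (17) use peak energies. For real spectra, Eq. (10) should be evaluated with the experimental responses and covariance.
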